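\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\Hom}{{\sf Hom}}
\DeclareMathOperator{\End}{{\sf End}}
\DeclareMathOperator{\Fun}{{\sf Fun}}
\DeclareMathOperator{\Bimod}{{\sf Bimod}}
\DeclareMathOperator{\coker}{{\sf coker}}
\newcommand{\iHom}{\underline{\sf Hom}}
\newcommand{\id}{{\sf id}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
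\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A short proof of the classification of tensor algebras]
{A short proof of the classification of tensor algebras in finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Kinser and Walton classified the finitely generated tensor algebras
$T_S(E)$ in a finite multi-tensor category $\C$ by exact $\C$-module categories
equipped with a module endofunctor. Their argument rests on the theorem that an
exact module category is the category of modules over an algebra in $\C$. We give
a self-contained proof of the classification, this theorem included, that uses
neither the internal Hom functor nor monadicity. The base algebra is found by
minimizing a length, and the required equivalence is checked on the endomorphisms
of a single projective object.
\end{abstract}

\maketitle
\tableofcontents

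\section{Introduction}

Throughout, $\kk$ denotes a field. The path algebra of a quiver is the tensor
algebra of the span of its arrows over the span of its vertices. In order to study
Hopf actions on path algebras, Etingof, Kinser and Walton considered tensor
algebras $T_S(E)$ inside any finite multi-tensor category $\C$. Their main theorem
\cite[Theorem~3.11]{EKW} classifies these, up to equivalence, by pairs $(\M,[U])$
consisting of an exact $\C$-module category and a conjugacy class of module
endofunctors of it. The purpose of this note is to give a simpler proof of that
theorem [Theorem~\ref{thm:main}].

\smallbreak
The deduction in \cite{EKW} is brief because it draws on two earlier results. One
is an Eilenberg--Watts theorem, which matches module functors with bimodules
\cite[Proposition~7.11.1]{EGNO}. The other is the reconstruction theorem of Ostrik
\cite{Ost} and Etingof--Ostrik \cite{EO}, which realizes $\M$ as the category
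$\C_S$ of right modules over an algebra $S$ in $\C$. The difficulty lies in the
second result, and no proof can bypass it, since it is the case $E=0$ of the
classification.

\smallbreak
We know of two approaches to reconstruction; both are outlined in the introduction
of \cite{SZ}. Each chooses an object $G\in\M$ and studies the internal Hom functor
$\iHom(G,-)$. In the direct approach \cite[Theorem~1]{Ost},
\cite[Theorem~7.10.1]{EGNO}, one constructs this functor, its composition
morphisms, and isomorphisms $\iHom(G,V\otimes N)\cong V\otimes\iHom(G,N)$. One
verifies that these data are compatible and that the functor is exact, and then
compares presentations in $\M$ and in $\C_S$. In the monadic approach
\cite[Theorem~2.24]{DSPS}, \cite[Theorem~4.6]{BZBJ}, one gives the right adjoint
$\iHom(G,-)$ a lax module structure, proves that this structure is strong,
identifies the resulting monad with an algebra, and applies Beck's theorem.

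\smallbreak
Much of this work goes into making $\iHom(G,-)$ an exact module functor. We avoid it by
going in the opposite direction, with
\[
-\otimes_S G\colon\ \C_S\longrightarrow\M .
\]
This is visibly a right exact module functor, and it costs nothing extra, because
relative tensor products are needed for the Eilenberg--Watts theorem anyway
[Lemma~\ref{lem:watts}]. Only the one object $S$ has to be constructed, and we get
it by minimizing a length [Lemma~\ref{lem:S}]. If $P$ is a projective generator of
$\C$, then the functor takes the projective generator $P\otimes S$ to the
projective generator $P\otimes G$. A two-line calculation shows that it is
bijective on their endomorphisms, and this makes it an equivalence
[Proposition~\ref{prop:recon}]. Everything beyond the elementary properties of
abelian and rigid categories is proved below.

\smallbreak
The simplification lies in this arrangement; the individual ideas have precedents.
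Our $S$ is Ostrik's internal End algebra, and the agreement of morphism spaces
between free objects also occurs in his proof. Conditions on $P\otimes G$ serve as
hypotheses for reconstruction in \cite{SZ}. Lemmas~\ref{lem:test}
and~\ref{lem:morita} are the classical argument of Morita theory, as in
\cite[Theorem~2.5]{Sch} or the last steps of Ostrik's proof. Lemma~\ref{lem:watts}
and its proof go back to Eilenberg \cite{Eil} and Watts \cite{Wat}, and to Pareigis
\cite{Par} for monoidal categories. Lemma~\ref{lem:S} combines a variant of
Grothendieck's method of minimal pairs \cite{Gro} with the usual argument that an
endomorphism object is an algebra (see, e.g., \cite[Section~4.7.1]{Lur}).

\section{Background material}\label{sec:bg}

This section fixes terminology, for which our reference is \cite{EGNO}, and
recalls the definitions from \cite{EKW} that enter the main theorem. All
categories and functors are $\kk$-linear.

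\subsection{Multi-tensor categories and module categories}

An abelian category is \emph{locally finite} if its objects have finite length and
its Hom spaces have finite dimension. It has \emph{finite rank} if it has finitely
many isomorphism classes of simple objects, and it is \emph{finite} if it has both
properties and enough projectives.

\smallbreak
We call an object $Q$ a \emph{generator} if every object is a quotient of a finite
direct sum $Q^n$. Every object $Z$ then has a presentation $Q^k\to Q^n\to Z\to0$.
For a projective $Q$ in a locally finite category, it is enough that every simple
object be a quotient of some $Q^n$. Indeed, by projectivity such quotients are
closed under extensions. In particular, a finite category has a projective
generator.

\begin{notation}[$\C$, $P$]
We fix a \emph{finite multi-tensor category} $\C$, that is, a finite abelian rigid
monoidal category with bilinear tensor product, and a projective generator $P$ of
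$\C$. Associativity and unit constraints are suppressed. In a tensor product of
morphisms, an object stands for its identity morphism.
\end{notation}

A \emph{$\C$-module category} is a locally finite abelian category $\M$ with a
bilinear left action $\otimes\colon\C\times\M\to\M$ that is exact in the first
variable; $\C$ itself is an example. For $V\in\C$ and $N,N'\in\M$, the zigzag
identities for the dual $V^*$ give a bijection
\begin{equation}\label{eq:dual}
\Hom_\M(N,V\otimes N')\xrightarrow{\ \sim\ }\Hom_\M(V^*\otimes N,N'),
\qquad g\mapsto g^\flat:=(\ev_V\otimes N')\circ(V^*\otimes g).
\end{equation}
Likewise, $V\otimes-$ has the right adjoint ${}^*V\otimes-$, so it is exact. We
call $\M$ \emph{exact} if it has finite rank and $Q\otimes N$ is projective
whenever $Q\in\C$ is projective and $N\in\M$. (On the rank condition, see
Remark~\ref{rem:hyp}.)

\smallbreak
A \emph{module functor} $F\colon\M\to\M'$ comes with natural isomorphisms
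$s_{V,N}\colon F(V\otimes N)\to V\otimes F(N)$ such that $s_{\one,N}=\id$ and
\begin{equation}\label{eq:s}
s_{V\otimes W,N}=(V\otimes s_{W,N})\circ s_{V,W\otimes N}.
\end{equation}
The right exact module functors, with the natural transformations that commute
with $s$, form a category $\Fun_\C(\M,\M')$. A \emph{module equivalence} is a
module functor $F$ that is an equivalence of categories. A quasi-inverse $F^{-1}$
is then a module functor by transport of structure.

\subsection{Algebras, (bi)modules, and tensor algebras}

Let $(S,m,u)$ be an algebra in $\C$. Its right modules $(Y,r\colon Y\otimes S\to Y)$
form a $\C$-module category $\C_S$, in which kernels and cokernels are computed in
$\C$. Restriction along $V\otimes u$ is a bijection
\begin{equation}\label{eq:free}
\Hom_{\C_S}(V\otimes S,Y)\xrightarrow{\ \sim\ }\Hom_\C(V,Y),
\end{equation}
with inverse $f\mapsto\tilde f:=r\circ(f\otimes S)$. Hence $P\otimes S$ is
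projective in $\C_S$. It is also a generator, since $\tilde f$ is an epimorphism
whenever $f$ is. Thus $\C_S$ is finite, as each simple object is a quotient of
$P\otimes S$. The algebra $S$ is called \emph{exact} if $\C_S$ is exact.

\smallbreak
A \emph{left $S$-module in $\M$} is an object $N\in\M$ with an associative and
unital action $a\colon S\otimes N\to N$. For instance, the left $S$-modules in
$\C_{S'}$ are the $(S,S')$-bimodules in $\C$; when $S'=S$ we denote their category
by $\Bimod_\C(S)$. For $(Y,r)\in\C_S$, put
\begin{equation}\label{eq:rel}
Y\otimes_SN:=\coker\bigl(r\otimes N-Y\otimes a\colon\
Y\otimes S\otimes N\longrightarrow Y\otimes N\bigr).
\end{equation}
Cokernels commute with cokernels and with $V\otimes-$, so $-\otimes_SN$ belongs to
$\Fun_\C(\C_S,\M)$. As for modules over rings, the actions $r$ and $a$ induce
isomorphisms $Y\otimes_SS\cong Y$ and $S\otimes_SN\cong N$, whose inverses are
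induced by $u$. More generally, $V\otimes a$ identifies $(V\otimes S)\otimes_SN$
with $V\otimes N$.

\begin{definition}[$T_S(E)$]\cite[Definitions~3.2, 3.4, 3.6]{EKW}\label{def:T}
\begin{enumerate}
\item A \emph{finitely generated (f.g.) $\C$-tensor algebra} is given by an exact
algebra $S$ in $\C$ and an object $E\in\Bimod_\C(S)$. It is the algebra
$T_S(E)=\bigoplus_{n\ge0}E^{\otimes_Sn}$ in the ind-completion of $\C$.
\item It is \emph{minimal} if $E$ is indecomposable in $\Bimod_\C(S)$.
\item An \emph{equivalence} from $T_S(E)$ to $T_{S'}(E')$ consists of a module
equivalence $F\colon\C_S\to\C_{S'}$ and an isomorphism of $S'$-bimodules
$\xi\colon\bar X\otimes_SE\otimes_SX\to E'$, where $X=F(S)$ and
$\bar X=F^{-1}(S')$.
\end{enumerate}
\end{definition}

Here $X$ and $\bar X$ are bimodules because a module functor carries a left
$S$-module $(N,a)$ to the left $S$-module $(F(N),\,F(a)\circ s_{S,N}^{-1})$.

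\section{Main results}\label{sec:main}

Section~\ref{sec:functors} contains three lemmas on right exact functors. In
Section~\ref{sec:base} we attach a base algebra to each exact module category, and
in Section~\ref{sec:class} we obtain the classification.

\subsection{Right exact functors}\label{sec:functors}

The first two lemmas concern abelian categories only.

\begin{lemma}\label{lem:test}
Let $Q$ be a generator of an abelian category $\A$. Let $\Phi,\Psi$ be functors
from $\A$ to vector spaces, either both covariant and right exact, or both
contravariant and left exact. If a natural transformation $\Phi\to\Psi$ is
bijective at $Q$, then it is bijective at every object.
\end{lemma}

\begin{proof}
Take a presentation $Q^k\to Q^n\to Z\to0$. The transformation is bijective at $Q^k$
and $Q^n$, and its component at $Z$ is the induced map of cokernels, or of kernels.
\end{proof}

\begin{lemma}\label{lem:morita}
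Let $L\colon\A\to\B$ be a right exact functor between abelian categories. If $Q$
and $L(Q)$ are projective generators and $L\colon\End(Q)\to\End(L(Q))$ is
bijective, then $L$ is an equivalence.
\end{lemma}

\begin{proof}
Consider $L\colon\Hom(Z,Y)\to\Hom(L(Z),L(Y))$. For $Z=Q$, both sides are right
exact in $Y$, so the map is bijective by Lemma~\ref{lem:test}. For fixed $Y$, both
sides are left exact in $Z$, so by the same lemma it is always bijective. Each
object of $\B$ is the cokernel of a morphism $L(Q^k)\to L(Q^n)$. This morphism has
the form $L(f)$, so the object is isomorphic to $L(\coker f)$.
\end{proof}

\begin{lemma}\label{lem:watts}
Let $S$ be an algebra in $\C$ and $\M$ a $\C$-module category. Then
$N\mapsto-\otimes_SN$ and $F\mapsto F(S)$ are mutually quasi-inverse equivalences
between the category of left $S$-modules in $\M$ and $\Fun_\C(\C_S,\M)$.
\end{lemma}

\begin{proof}
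The natural isomorphism $S\otimes_SN\cong N$ is $S$-linear, by associativity of the
action. Conversely, let $F\in\Fun_\C(\C_S,\M)$, and apply it to the exact sequence
\[
Y\otimes S\otimes S\xrightarrow{\ r\otimes S-Y\otimes m\ }Y\otimes S
\xrightarrow{\ r\ }Y\longrightarrow0
\]
in $\C_S$. By naturality and \eqref{eq:s}, the isomorphisms $s$ turn the image of
the first arrow into the arrow \eqref{eq:rel} for $N=F(S)$. So $s_{Y,S}$ induces an
isomorphism $F(Y)\cong Y\otimes_SF(S)$, natural in $Y$ and in $F$. It is a morphism
of module functors, by \eqref{eq:s} with $W=Y$ and $N=S$.
\end{proof}

\subsection{Base algebras of exact module categories}\label{sec:base}

We first construct an algebra from any object of a module category.

\begin{lemma}[$S$, $\theta$]\label{lem:S}
Let $G$ be an object of a $\C$-module category $\M$. There are an algebra $S$ in
$\C$ and a left action $a\colon S\otimes G\to G$ such that
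\[
\theta_V\colon\Hom_\C(V,S)\longrightarrow\Hom_\M(V\otimes G,G),
\qquad f\mapsto a\circ(f\otimes G),
\]
is bijective for all $V\in\C$.
\end{lemma}

\begin{proof}
The formula for $\theta$ makes sense for any object $S$ and any morphism
$a\colon S\otimes G\to G$. There are pairs $(S,a)$ with $\theta_P$ surjective: take
$S=P^n$, and let the components of $a$ be a basis of $\Hom_\M(P\otimes G,G)$. Among
all such pairs, choose one with $S$ of least length.

If $\theta_P(f)=0$, then $a$ factors through $(\coker f)\otimes G$, because
$-\otimes G$ is right exact. The resulting pair again has $\theta_P$ surjective, so
$f=0$ by minimality. Thus $\theta_P$ is bijective, and by Lemma~\ref{lem:test} so
is every $\theta_V$.

Now define $u\colon\one\to S$ and $m\colon S\otimes S\to S$ by $\theta(u)=\id_G$
and $\theta(m)=a\circ(S\otimes a)$. These two equations are the axioms of a left
action. They imply that $\theta$ sends both $m\circ(m\otimes S)$ and
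$m\circ(S\otimes m)$ to $a\circ(S\otimes a)\circ(S\otimes S\otimes a)$, and sends
each of $m\circ(u\otimes S)$, $m\circ(S\otimes u)$ and $\id_S$ to $a$. Since
$\theta$ is injective, $(S,m,u)$ is an algebra.
\end{proof}

\begin{proposition}[$G$, $L$]\label{prop:recon}
Let $\M$ be an exact $\C$-module category. Let $G$ be the direct sum of
representatives of its simple objects, and take $(S,a)$ as in Lemma~\ref{lem:S}.
Then $L:=-\otimes_SG\colon\C_S\to\M$ is a module equivalence. In particular, $S$ is
exact.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:morita} to the projective generator $P\otimes S$ of $\C_S$.
Its image $L(P\otimes S)=P\otimes G$ is projective, as $\M$ is exact. An
epimorphism $P^n\to\one$ gives an epimorphism $(P\otimes G)^n\to G$, so every
simple object is a quotient of $(P\otimes G)^n$. Hence $P\otimes G$ is a generator.

By \eqref{eq:free}, the endomorphisms of $P\otimes S$ are the maps $\tilde f$ for
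$f\in\Hom_\C(P,P\otimes S)$. By definition of $L$ we have
$L(\tilde f)\circ(P\otimes a)=(P\otimes a)\circ(\tilde f\otimes G)$. Precomposing
with $P\otimes u\otimes G$ gives $L(\tilde f)=(P\otimes a)\circ(f\otimes G)$.
Therefore, with \eqref{eq:dual} used in both $\M$ and $\C$,
\begin{align*}
L(\tilde f)^\flat
&=(\ev_P\otimes G)\circ(P^*\otimes P\otimes a)\circ(P^*\otimes f\otimes G)\\
&=a\circ(\ev_P\otimes S\otimes G)\circ(P^*\otimes f\otimes G)
\;=\;\theta_{P^*\otimes P}(f^\flat).
\end{align*}
As $\flat$ and $\theta$ are bijections, so is
$L\colon\End(P\otimes S)\to\End(P\otimes G)$.
\end{proof}

\subsection{Classification of tensor algebras}\label{sec:class}

Consider pairs $(\M,U)$ with $\M$ an exact $\C$-module category and
$U\in\Fun_\C(\M,\M)$. We call $(\M,U)$ and $(\M',U')$ \emph{equivalent} if
$FUF^{-1}\cong U'$ as module functors for some module equivalence
$F\colon\M\to\M'$. When $\M'=\M$, this says that $U$ and $U'$ are \emph{conjugate}.
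So, once a representative $\M$ of each equivalence class of exact module
categories is chosen, a class of pairs is the same as a pair $(\M,[U])$ with $[U]$
a conjugacy class.

\begin{theorem}\textnormal{\cite[Theorem~3.11]{EKW}}\label{thm:main}
For a finite multi-tensor category $\C$, the assignment
\[
T_S(E)\longmapsto(\C_S,[U_E]),\qquad U_E:=-\otimes_SE,
\]
is a bijection from the equivalence classes of f.g.\ $\C$-tensor algebras to the
pairs $(\M,[U])$ in which
\begin{enumerate}
\item[\textnormal{(i)}] $\M$ is an exact $\C$-module category, taken up to
equivalence, and
\item[\textnormal{(ii)}] $[U]$ is a conjugacy class of objects of
$\Fun_\C(\M,\M)$.
\end{enumerate}
The minimal tensor algebras correspond to the pairs with $U$ indecomposable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:watts}, $E\mapsto U_E$ is an equivalence
$\Bimod_\C(S)\to\Fun_\C(\C_S,\C_S)$, with quasi-inverse given by evaluation at $S$.
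In particular, $E$ is indecomposable if and only if $U_E$ is.

Let $F\colon\C_S\to\C_{S'}$ be a module equivalence, and put $X=F(S)$ and
$\bar X=F^{-1}(S')$. Lemma~\ref{lem:watts} gives $F\cong-\otimes_SX$ as module
functors, so
\[
(FU_EF^{-1})(S')=F(\bar X\otimes_SE)\cong\bar X\otimes_SE\otimes_SX
\]
as $S'$-bimodules. By the first paragraph applied to $S'$, an isomorphism $\xi$ as
in Definition~\ref{def:T} therefore exists if and only if
$FU_EF^{-1}\cong U_{E'}$. This shows that the assignment is well defined and
injective on equivalence classes.

Finally, let $(\M,U)$ be any pair. Proposition~\ref{prop:recon} gives an exact
algebra $S$ and a module equivalence $L\colon\C_S\to\M$. By the first paragraph,
$L^{-1}UL\cong U_E$ for $E=(L^{-1}UL)(S)$. So $(\M,U)$ is equivalent to
$(\C_S,U_E)$, and the assignment is surjective.
\end{proof}

We close with two remarks on the hypotheses, and with the case of quivers.

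\begin{remark}\label{rem:hyp}
Finite generation is a standing assumption in \cite[Section~3]{EKW}, and finite
rank in (i) is implicit there. The latter cannot be omitted, because every $\C_S$
has finite rank. For example, the finite-dimensional $\mathbb{Z}$-graded vector
spaces form a semisimple module category over ${\sf Vec}$ that is not of the form
$\C_S$. On the other hand, we have not used the assumption in \cite{EKW} that $\kk$
is algebraically closed of characteristic zero.
\end{remark}

\begin{remark}
Exactness was used only to make $P\otimes G$ projective. If $\M$ is any finite
module category, take $G$ to be a projective generator instead. Then
$\Hom_\M(P\otimes G,-)\cong\Hom_\M(G,{}^*P\otimes-)$ is exact, and the proof of
Proposition~\ref{prop:recon} again shows that $L$ is an equivalence. This recovers
the finite case of \cite[Corollary~7.10.5]{EGNO}. So Theorem~\ref{thm:main} also
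holds with arbitrary base algebras $S$ in $\C$ and arbitrary finite module
categories $\M$.
\end{remark}

\begin{example}
In the last step of the proof we have $L(E)\cong U(G)$, so \eqref{eq:free} gives
\[
\Hom_\C(V,E)\cong\Hom_\M(V\otimes G,U(G))\qquad\text{for all }V\in\C .
\]
Take $\kk$ algebraically closed and $\C={\sf Vec}$. Then an exact $\M$ is
semisimple, say with simple objects $G_1,\dots,G_n$. We get $S=\End(G)=\kk^n$ and
$E=\bigoplus_{i,j}\Hom_\M(G_j,U(G_i))$. Thus $T_S(E)$ is the path algebra of the
quiver whose adjacency matrix lists the multiplicities of $G_j$ in $U(G_i)$.
\end{example}

\end{document}
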